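\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\n}[1]{{\left\|#1\right\|}}

\begin{document}
\title[Stationary flows around a uniform flow: a short proof]
{A short proof of well-posedness for the planar stationary Navier--Stokes equations around a uniform flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary Navier--Stokes equations on $\R^2$ near a non-zero constant velocity.
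Fujii and Tsurumi \cite{FT} showed that this problem is well-posed for small forces in scaling critical anisotropic Besov spaces.
We give a short proof of their theorem for its whole range of exponents.
The proof rests on a single kernel bound, obtained by rescaling and the Plancherel theorem, and it needs neither explicit solution formulas nor paraproducts.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This note concerns the system
\begin{equation}\label{NS}
    \begin{cases}
        -\Delta v + (v \cdot \nabla)v + \nabla p = f, \qquad & x \in \R^2,\\
        \div v = 0, & x \in \R^2,
    \end{cases}
\end{equation}
for the velocity $v$ and the pressure $p$ of a steady viscous fluid driven by a prescribed force $f$.

The theory of \eqref{NS} depends strongly on the velocity at infinity.
If it vanishes, the Stokes paradox obstructs the usual perturbation argument.
Solutions were nevertheless constructed by Yamazaki \cite{Ya} for antisymmetric forces and by Maekawa--Tsurumi \cite{MT} near a radial flow.
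Without such structure, Fujii proved ill-posedness in critical Besov spaces \cite{Fu1} and non-uniqueness in $L^2(\R^2)$ \cite{Fu2}.
If the velocity at infinity is non-zero, the linearization is the better behaved Oseen system, as Finn--Smith \cite{FS} exploited in exterior domains.
On the whole plane, Konieczny--Mucha \cite{KM} obtained solutions by regarding the direction of the flow as time, and Guillod--Korobkov--Ren \cite{GKR} treated compactly supported forces.
Fujii--Tsurumi \cite{FT} established well-posedness in critical Besov spaces that measure regularity only across the flow.
More recently, Watanabe \cite{Wa} proved existence, uniqueness and stability for a different class of forces, the isotropic space $\dot B^0_{1,q}(\R^2)$.

Our purpose is to simplify the proof of the theorem of \cite{FT}.
With $v=(\alpha,0)+u$, $\alpha>0$, and $f=\div F$, the problem takes the form
\begin{equation}\label{eq:u}
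    -\Delta u + \alpha \partial_{x_1}u = \mathbb{P}\div (F - u \otimes u),
    \qquad \div u = 0
    \qquad \text{in }\R^2,
\end{equation}
where $\mathbb{P}$ is the Helmholtz projection.
The original proof, which is the only one we know of, expands $\mathbb{P}\div F$ into components and solves four auxiliary ordinary differential equations in $x_1$.
It then bounds four families of multipliers in $x_2$ and estimates the resulting integral operators at high and at low frequencies.
The nonlinear term is handled by Bony's decomposition, with two cases for the remainder.

Two observations replace these steps.
First, on the strip $|\xi_2|\sim 2^j$ we measure $\xi_1$ in the unit $2^{2j}/(\alpha+2^j)$.
The whole symbol of the solution operator, projection included, then becomes bounded in $H^2(\R^2)$ uniformly in $j$ and $\alpha$.
This one fact gives all the linear estimates that we need, at all frequencies.
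Second, the solution space is an intersection of two Besov spaces, so the dyadic blocks of its elements are absolutely summable at the regularity halfway between the two.
It is therefore enough to multiply one block by one block.

The function spaces and the concluding contraction argument are those of \cite{FT}.
Bounding a kernel by a Sobolev norm of its symbol is the classical argument behind Bernstein's multiplier theorem (see \cite[Section 6.1]{BL}), and \cite{FT} applies it in the single variable $\xi_2$.
Frequency localized Oseen kernels also appear in \cite{Wa}, where the localization is isotropic and the bounds come from the heat semigroup.
Our product estimate is a mixed-norm variant of a standard product law in Besov spaces (see \cite[Chapter 2]{BCD}), and we prove it directly.

Section \ref{sec:reform} defines mild solutions and Section \ref{sec:main} states the theorem.
The estimates occupy Section \ref{sec:key}, and Section \ref{sec:proof} concludes the proof.

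\section{Reformulation of the problem}\label{sec:reform}
The linear equation
\begin{equation}\label{eq:lin}
    -\Delta u+\alpha\partial_{x_1}u=\mathbb{P}\div F
\end{equation}
is solved by the Fourier multiplier $\cD$ with symbol
\[
    m_\alpha(\xi):=\frac{Q(\xi)}{|\xi|^2+i\alpha\xi_1},
    \qquad
    Q(\xi)A:=i\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)A\xi
    \quad (A\in\mathbb{C}^{2\times2}).
\]
All we shall use about $Q$ is that it is smooth on $\R^2\setminus\{0\}$ and homogeneous of degree one.

We let $\cD$ act through a dyadic decomposition in $x_2$.
Fix a smooth function $\phi_0:\R\to[0,1]$ supported in $\{1/2\leq|\xi_2|\leq2\}$ whose dilates $\phi_j:=\phi_0(2^{-j}\cdot)$, $j\in\Z$, sum to $1$ on $\R\setminus\{0\}$.
Let $\Delta_j$ be the multiplier with symbol $\phi_j(\xi_2)$.
The function $\psi:=\phi_{-1}+\phi_0+\phi_1$ is supported in $\{1/4\leq|\xi_2|\leq4\}$ and satisfies $\psi\phi_0=\phi_0$.
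We set
\begin{equation}\label{def:D}
    K_j:=\mathscr{F}^{-1}\big[\psi(2^{-j}\xi_2)m_\alpha(\xi)\big],
    \qquad
    \cD[F]:=\sum_{j\in\Z}K_j*\Delta_jF,
\end{equation}
where the Fourier transform and the convolution are taken on $\R^2$.
Section \ref{sec:key} shows that $K_j\in L^1(\R^2)$ and that the series converges for every $F$ to which we apply it.
Comparing symbols gives $\Delta_j(K_k*\Delta_kF)=\Delta_k(K_j*\Delta_jF)$, and summation over $k$ yields
\begin{equation}\label{block}
    \Delta_j\cD[F]=K_j*\Delta_jF.
\end{equation}

\begin{df}\label{df:mild}
A \emph{mild solution} of \eqref{eq:u} is a vector field $u$ such that $u=\cD[F-u\otimes u]$.
\end{df}

This is the notion of solution used in \cite{FT}.
There $\cD$ is written, for each fixed $\xi_2\neq0$, as a convolution in $x_1$ with an integrable kernel that solves the ordinary differential equation arising from \eqref{eq:lin}.
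Since $|\xi|^2+i\alpha\xi_1\neq0$ for all $\xi_1\in\R$, the Fourier transform of that kernel is $m_\alpha(\cdot,\xi_2)$.

\section{Main results}\label{sec:main}
We recall the function spaces of \cite{FT}.
Write $\n{\cdot}_{a,b}$ for the norm of $L^a(\R_{x_1};L^b(\R_{x_2}))$, and put
\[
    \n{g}_{\dot B^s_{a,b;q}}
    :=\big\|\{2^{sj}\n{\Delta_jg}_{a,b}\}_{j\in\Z}\big\|_{\ell^q}.
\]
A superscript $h;\alpha$ restricts this norm to the indices with $2^j>\alpha$, and a superscript $\ell;\alpha$ to those with $2^j\leq\alpha$.
The data space $D^\alpha_{p_1,p_2;q}$ and the solution space $S^\alpha_{p_1,p_2;q}$, abbreviated to $D$ and $S$, consist of the distributions, taken modulo polynomials in $x_2$, for which the respective norm
\begin{align*}
    \n{F}_{D}
    &:=\alpha^{-\frac1{p_1}}
    \n{F}^{h;\alpha}_{\dot B^{2/p_1+1/p_2-2}_{p_1,p_2;q}}
    +\n{F}^{\ell;\alpha}_{\dot B^{1/p_1+1/p_2-2}_{p_1,p_2;q}},\\
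    \n{u}_{S}
    &:=\alpha^{-\frac1{p_1}}
    \n{u}^{h;\alpha}_{\dot B^{2/p_1+1/p_2-1}_{p_1,p_2;q}}
    +\n{u}^{\ell;\alpha}_{\dot B^{1/p_1+1/p_2-1}_{p_1,p_2;q}}
\end{align*}
is finite.
The result to be proved is the following.

\begin{thm}[{Fujii--Tsurumi \cite[Theorem 3.1]{FT}}]\label{thm}
Assume that $1\leq q\leq\infty$ and
\begin{equation}\label{hyp}
    1\leq p_2<4,\qquad
    \max\Big\{\frac13,\frac23\Big(1-\frac1{p_2}\Big)\Big\}<\frac1{p_1}\leq\frac12.
\end{equation}
There are $\delta,\varepsilon>0$, depending only on the exponents, with the following property.
For every $\alpha>0$ and every $F\in D$ with $\n{F}_D\leq\delta$, exactly one mild solution $u\in S$ of \eqref{eq:u} satisfies $\n{u}_S\leq\varepsilon$.
The map $F\mapsto u$ is Lipschitz continuous from this ball of $D$ into $S$.
\end{thm}

\begin{rem}
We add two comments.
\begin{enumerate}
\item
For $p_2\geq1$, the condition \eqref{hyp} is equivalent to
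\begin{equation}\label{r}
    \max\{2,p_2\}<r\leq4,
    \qquad\text{where}\quad
    \frac1r:=1-\frac{3}{2p_1}.
\end{equation}
We use it in this form, and $r$ keeps this meaning below.
\item
The proof also shows that $\delta$ and $\varepsilon$ do not depend on $q$, and that $u-\cD[F]\in S^\alpha_{p_1,p_2;1}$ even if $q=\infty$; see \eqref{bil}.
\end{enumerate}
\end{rem}

\section{Key estimates}\label{sec:key}
From now on we assume \eqref{hyp}, and $C$ denotes constants depending only on $p_1$, $p_2$ and $\phi_0$.
Besides the H\"older and Young inequalities, applied in one variable at a time, we use the bound $\n{\Delta_jg}_{a,b}\leq C\n{g}_{a,b}$ and the Bernstein inequality in $x_2$ \cite[Lemma 2.1]{BCD}:
if $\widehat g$ is supported in $\{|\xi_2|\leq2^{j+1}\}$, then
\begin{equation}\label{Bern}
    \n{g}_{a,c}\leq C2^{(\frac1b-\frac1c)j}\n{g}_{a,b}
    \qquad(1\leq a\leq\infty,\ 1\leq b\leq c\leq\infty).
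\end{equation}
To treat all frequencies at once, we put
\[
    \mu_j:=\frac{2^{2j}}{\alpha+2^j},
    \qquad
    w_j:=2^{(\frac1{p_1}+\frac1{p_2}-1)j}\Big(1+\frac{2^j}{\alpha}\Big)^{\frac1{p_1}}.
\]
Then, up to a factor of $2$,
\begin{equation}\label{norms}
    \n{u}_S\sim\big\|\{w_j\n{\Delta_ju}_{p_1,p_2}\}\big\|_{\ell^q},
    \qquad
    \n{F}_D\sim\big\|\{2^{-j}w_j\n{\Delta_jF}_{p_1,p_2}\}\big\|_{\ell^q}.
\end{equation}
The linear theory consists of the next lemma.

\begin{lemm}\label{lemm:kernel}
For $\alpha>0$, $j\in\Z$ and $1\leq\rho\leq2$, we have
\[
    \n{K_j}_{\rho,1}\leq C2^{-j}\mu_j^{1-\frac1\rho}.
\]
\end{lemm}

\begin{proof}
Let $\theta:=2^j/(\alpha+2^j)\in(0,1)$, and write $\zeta:=(\theta\eta_1,\eta_2)$ for $\eta\in\R^2$.
By the homogeneity of $Q$,
\[
    M(\eta):=2^j\widehat{K_j}(\mu_j\eta_1,2^j\eta_2)
    =\psi(\eta_2)\frac{Q(\zeta)}{L(\eta)},
    \qquad
    L(\eta):=|\zeta|^2+i(1-\theta)\eta_1.
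\]
The support of $M$ lies in the strip $1/4\leq|\eta_2|\leq4$.
There $|\zeta|\geq1/4$, so that $|\partial_\eta^\beta[Q(\zeta)]|\leq C|\zeta|$ and $|\partial_\eta^\beta L|\leq C|L|$ for $|\beta|\leq2$.
On the strip we also have
\[
    1+\theta|\eta_1|+\theta^2\eta_1^2\leq C\operatorname{Re}L,
    \qquad
    (1-\theta)|\eta_1|=|\operatorname{Im}L|,
\]
and adding these gives $1+|\eta_1|+\theta^2\eta_1^2\leq C|L|$.
The Leibniz rule now yields, for $|\beta|\leq2$,
\[
    |\partial_\eta^\beta M|
    \leq C\frac{|\zeta|}{|L|}
    \leq C\frac{1+\theta|\eta_1|}{1+|\eta_1|+\theta^2\eta_1^2}
    \leq C\Big(\frac{1}{1+|\eta_1|}+\frac{\theta}{1+\theta^2|\eta_1|}\Big).
\]
Each of the last two fractions has norm $\sqrt2$ in $L^2(\R_{\eta_1})$, whatever the value of $\theta$.
Hence $\n{M}_{H^2(\R^2)}\leq C$.

Let $\kappa:=\mathscr{F}^{-1}M$.
As $(1+|t|)^{-1}$ belongs to $L^2(\R)\cap L^\infty(\R)$, the H\"older inequality and the Plancherel theorem give
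\[
    \n{\kappa}_{\rho,1}
    \leq C\n{(1+|x_1|)(1+|x_2|)\kappa}_{L^2(\R^2)}
    \leq C\n{M}_{H^2(\R^2)}\leq C.
\]
The lemma follows because $K_j(x)=\mu_j\kappa(\mu_jx_1,2^jx_2)$.
\end{proof}

For the nonlinear term, we first pass to the regularity $1/p_2-1/r$, the mean of the two regularities in the definition of $S$.

\begin{lemm}\label{lemm:sum}
If $\widehat{g_j}$ is supported in $\{|\xi_2|\leq2^{j+1}\}$ for each $j\in\Z$, then
\[
    \sum_{j}\n{g_j}_{p_1,r}
    \leq C\sum_{j}2^{(\frac1{p_2}-\frac1r)j}\n{g_j}_{p_1,p_2}
    \leq C\alpha^{\frac1{2p_1}}\sup_{j}w_j\n{g_j}_{p_1,p_2}.
\]
\end{lemm}

\begin{proof}
The first inequality is \eqref{Bern}.
The second follows by summing
\[
    2^{(\frac1{p_2}-\frac1r)j}w_j^{-1}
    =2^{\frac{j}{2p_1}}\Big(1+\frac{2^j}{\alpha}\Big)^{-\frac1{p_1}}
    \leq\alpha^{\frac1{2p_1}}
    \min\Big\{\frac{2^j}{\alpha},\frac{\alpha}{2^j}\Big\}^{\frac1{2p_1}}.
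    \qedhere
\]
\end{proof}

In particular, for $u\in S$ the series $\sum_j\Delta_ju$ converges absolutely in $L^{p_1}_{x_1}L^r_{x_2}$, and we always represent $u$ by its sum.
Thus $S$ embeds in $L^{p_1}_{x_1}L^r_{x_2}$.
A Cauchy sequence in $S$ has a limit in the latter space, and Fatou's lemma shows that it converges in $S$; so $S$ is complete.
Moreover, for $f,g\in S$ the pointwise product is
\begin{equation}\label{prod}
    fg=\sum_{k,l\in\Z}\Delta_kf\,\Delta_lg,
\end{equation}
with absolute convergence in $L^{p_1/2}_{x_1}L^{r/2}_{x_2}$.
The product used in \cite{FT} is a rearrangement of this series, and so has the same value.

\begin{lemm}\label{lemm:prod}
Let $Y:=\dot B^{1/p_2-2/r}_{p_1/2,p_2;1}$.
Then
\[
    \n{fg}_{Y}\leq C\alpha^{\frac1{p_1}}\n{f}_S\n{g}_S
    \qquad(f,g\in S).
\]
\end{lemm}

\begin{proof}
Put $A_k:=2^{(\frac1{p_2}-\frac1r)k}\n{\Delta_kf}_{p_1,p_2}$, and define $B_l$ in the same way from $g$.
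By \eqref{prod} and Lemma \ref{lemm:sum}, it suffices to show that $\n{\Delta_kf\,\Delta_lg}_Y\leq CA_kB_l$.
By symmetry we may assume $l\leq k$.

Let $r_1:=\max\{p_2,r/(r-1)\}$ and $1/r_0:=1/r_1+1/r=\min\{1/p_2+1/r,1\}$.
By \eqref{r},
\[
    1\leq r_0\leq p_2\leq r_1<r.
\]
The Fourier transform of $\Delta_kf\,\Delta_lg$ is supported in $\{|\xi_2|\leq2^{k+2}\}$, so its blocks with $j>k+3$ vanish.
Using \eqref{Bern}, the H\"older inequality, and \eqref{Bern} again, we obtain
\begin{align*}
    \n{\Delta_kf\,\Delta_lg}_Y
    &\leq C\sum_{j\leq k+3}2^{(\frac1{r_0}-\frac2r)j}\n{\Delta_kf\,\Delta_lg}_{\frac{p_1}2,r_0}\\
    &\leq C2^{(\frac1{r_1}-\frac1r)k}\n{\Delta_kf}_{p_1,r_1}\n{\Delta_lg}_{p_1,r}
    \leq CA_kB_l.
\end{align*}
The geometric series converges because $1/r_0-2/r=1/r_1-1/r>0$.
\end{proof}

Together, the lemmas give the two bounds required for a contraction.

\begin{cor}\label{cor}
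There is a constant $C_0>0$, independent of $\alpha$ and $q$, such that for $F\in D$ and $u,v\in S$,
\[
    \n{\cD[F]}_S\leq C_0\n{F}_D,
    \qquad
    \n{\cD[u\otimes v]}_S\leq C_0\n{u}_S\n{v}_S.
\]
\end{cor}

\begin{proof}
The Young inequality and Lemma \ref{lemm:kernel} with $\rho=1$ give
\begin{equation}\label{lin}
    w_j\n{K_j*\Delta_jF}_{p_1,p_2}\leq C2^{-j}w_j\n{\Delta_jF}_{p_1,p_2}.
\end{equation}
Since $p_1\geq2$, we may also take $1/\rho=1-1/p_1$, for which
\[
    w_j\n{K_j}_{\rho,1}
    \leq C2^{-j}w_j\mu_j^{\frac1{p_1}}
    =C\alpha^{-\frac1{p_1}}2^{(\frac1{p_2}-\frac2r)j}.
\]
The Young inequality $\n{K_j*G}_{p_1,p_2}\leq\n{K_j}_{\rho,1}\n{G}_{p_1/2,p_2}$ and Lemma \ref{lemm:prod} therefore give
\begin{equation}\label{bil}
    \sum_jw_j\n{K_j*\Delta_j(u\otimes v)}_{p_1,p_2}
    \leq C\alpha^{-\frac1{p_1}}\n{u\otimes v}_Y
    \leq C\n{u}_S\n{v}_S.
\end{equation}
By \eqref{lin}, \eqref{bil} and Lemma \ref{lemm:sum}, the series \eqref{def:D} for $\cD[F]$ and $\cD[u\otimes v]$ converge in $L^{p_1}_{x_1}L^r_{x_2}$.
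Both claims now follow from \eqref{block}, \eqref{norms} and $\ell^1\subset\ell^q$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Only the standard fixed point argument remains.

\begin{proof}[Proof of Theorem \ref{thm}]
Take $\varepsilon:=1/(4C_0)$ and $\delta:=1/(8C_0^2)$, and write $\Phi_F[u]:=\cD[F-u\otimes u]$.
Let $\n{F}_D,\n{G}_D\leq\delta$ and $\n{u}_S,\n{v}_S\leq\varepsilon$.
Corollary \ref{cor} gives
\[
    \n{\Phi_F[u]}_S\leq C_0\delta+C_0\varepsilon^2\leq\varepsilon.
\]
Since $u\otimes u-v\otimes v=u\otimes(u-v)+(u-v)\otimes v$, it also gives
\begin{equation}\label{contr}
    \n{\Phi_F[u]-\Phi_G[v]}_S\leq C_0\n{F-G}_D+\frac12\n{u-v}_S.
\end{equation}
Taking $G=F$, we see that $\Phi_F$ is a contraction of the closed ball of radius $\varepsilon$ in the Banach space $S$.
Hence this ball contains exactly one mild solution $u_F$.
Finally, \eqref{contr} with $u=u_F$ and $v=u_G$ yields
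\[
    \n{u_F-u_G}_S\leq2C_0\n{F-G}_D,
\]
which is the asserted Lipschitz continuity.
\end{proof}

\end{document}
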